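\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Quantitative Sobolev extensions from one integration by parts, and the Neumann heat kernel}
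\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Post, Ramos Oliv\'e and Rose on uniformly bounded Sobolev extension operators for domains with interior and exterior rolling balls in a Riemannian manifold. The operator is an even reflection. Its norm is controlled by one integration by parts along each normal geodesic, without any comparison theorem. The argument works for every rolling radius, needs no bound on the second fundamental form, and uses only a lower Ricci curvature bound near the boundary. We also give a direct proof of their Neumann heat kernel estimate under integral Ricci curvature conditions.
\end{abstract}

\section{Introduction}

Post, Ramos Oliv\'e and Rose~\cite{PRR} showed that a domain in a Riemannian manifold has a Sobolev extension operator whose norm is controlled by the geometry near its boundary. Our main purpose is to prove their theorem in a simpler way and from fewer hypotheses. A second purpose is to shorten the passage from that theorem to their other main result, an upper bound for the Neumann heat kernel.

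Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\geq2$, with distance $d$ and open balls $B(x,r)$. It may have a smooth boundary, and completeness is meant in the metric sense. An \emph{extension operator} for an open set $\Omega\subset M$ is a bounded linear map $E_\Omega\colon H^1(\Omega)\to H^1(M)$ such that $E_\Omega u=u$ on $\Omega$. Here $\Vert u\Vert_{H^1}^2=\Vert u\Vert_{L^2}^2+\Vert\nabla u\Vert_{L^2}^2$.

The classical constructions, by reflection in charts~\cite[Section~9.2]{Brezis} or by Stein's method~\cite[Chapter~VI]{Stein}, give norms that depend on an atlas of the boundary. To obtain a geometric bound, the authors of~\cite{PRR} use a two-term reflection along normal geodesics and differentiate it with Jacobi fields. They then combine a focal distance estimate, upper and lower Riccati comparison for the parallel hypersurfaces, and volume comparison. Such comparison arguments are the usual way to control a collar, cf.~\cite[Section~2]{CGH}. They start from initial data on the boundary and use sectional curvature bounds from both sides. We will need neither, and so we work with the following class of sets. Write $T(\partial\Omega,r):=\{y\in M\colon\dist(y,\partial\Omega)<r\}$.

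\begin{definition}\label{def:adm}
Let $r>0$ and $K\geq0$. We call a non-empty open set $\Omega\subset M$ \emph{$(r,K)$-admissible} if
\begin{enumerate}[label=(\roman*)]
\item\label{smooth} $\overline\Omega\neq M$ is a smooth submanifold with boundary $\partial\Omega=\overline\Omega\setminus\Omega$;
\item\label{rolling} each $x\in\partial\Omega$ has \emph{rolling balls} $B(x_-,r)\subset\Omega$ and $B(x_+,r)\subset M\setminus\Omega$ with $\overline{B(x_\pm,r)}\cap\partial\Omega=\{x\}$;
\item\label{ricci} $\Ric\geq-(n-1)K$ on $T(\partial\Omega,r)$.
\end{enumerate}
\end{definition}

The \emph{$(r,H,K)$-regular} sets of~\cite[Definition~1.1]{PRR} are the connected sets satisfying \ref{smooth} and \ref{rolling} for which the principal curvatures of $\partial\Omega$ lie in $[-H,H]$ and $\vert\Sec\vert\leq K$ on $T(\partial\Omega,r)$. All of them are $(r,K)$-admissible. With the convention $0^{-1/2}=\infty$, put
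\begin{equation}\label{eq:a}
a:=\frac{\min\{r,K^{-1/2}\}}{40n^2}.
\end{equation}

\begin{thm}\label{main1}
Let $r>0$ and $K\geq0$. Every $(r,K)$-admissible set $\Omega\subset M$, and hence every $(r,H,K)$-regular one, has an extension operator with
\begin{equation}\label{eq:ext}
\Vert E_\Omega u\Vert_{L^2(M)}\leq2\Vert u\Vert_{L^2(\Omega)},\qquad
\Vert\nabla E_\Omega u\Vert_{L^2(M)}\leq5\Vert\nabla u\Vert_{L^2(\Omega)}+\frac2a\Vert u\Vert_{L^2(\Omega)}
\end{equation}
for all $u\in H^1(\Omega)$. In particular,
\[
\Vert E_\Omega\Vert\leq5+80n^2\max\{r^{-1},\sqrt K\}.
\]
\end{thm}

\begin{remark}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Theorem~1.2 of~\cite{PRR} asserts, for fixed $M$, an explicit bound $\Vert E_\Omega\Vert\leq C(K,H,r)$ for $(r,H,K)$-regular sets with $r\leq r_0(K,H)$. Theorem~\ref{main1} contains this statement with any choice of $r_0$. The set $\Omega$ need not be bounded. By Example~\ref{ex:sharp}, the dimension has to enter the constant, and the orders $r^{-1}$ and $\sqrt K$ cannot be improved.
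\item The proof rests on the following observation. The two rolling balls put each boundary point in the \emph{middle} of a normal geodesic segment without focal points. We can therefore test the traced Riccati equation with a function that vanishes at both ends of the segment. No boundary term appears, so no initial data are needed. The resulting inequality bounds the distortion of lengths and of volumes at the same time.
\item The ingredients are not new. Even reflection is classical, and integration of the traced Riccati equation goes back to Hopf and Green, see~\cite{Green}. The closest predecessor of our key step, Proposition~\ref{prop:distortion}, is the infinitesimal estimate of Colding and Naber~\cite{CN}: in the interior of a minimizing geodesic, a lower Ricci bound controls the Hessian of the distance function in $L^2$, and with it the growth of the associated Jacobi fields. Related estimates are due to Calabi~\cite{Calabi}, Dai and Wei~\cite{DW}, and Brocks~\cite{Brocks}. Our contribution is to apply this mechanism across $\partial\Omega$, where it replaces all the comparison geometry in the extension theorem. We prove the estimate in full and quote no result of~\cite{PRR} in any proof.
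\end{enumerate}
\end{remark}

\subsection*{Application under integral Ricci curvature assumptions}

Suppose now that $\partial M=\emptyset$. Let $\rho_-$ be the negative part of the lowest eigenvalue of $\Ric$, and set
\[
v_s(x):=\Vol(B(x,s)),\qquad
\kappa_M(p,R):=\sup_{x\in M}\Bigl(\frac1{v_R(x)}\int_{B(x,R)}\rho_-^p\,\dvol\Bigr)^{1/p}.
\]
We use the sign convention $\Delta\geq0$ and write $h^\Omega$ for the Neumann heat kernel of a bounded smooth domain $\Omega$.

Extension operators are a familiar route to upper bounds for $h^\Omega$; see~\cite[Theorem~2.4.4]{Davies} and~\cite{FKM} for Euclidean domains, and~\cite{CKO} for manifolds. A different approach to manifolds with boundary, based on a Dynkin condition, was recently developed in~\cite{BT}. The next statement contains~\cite[Theorem~1.4]{PRR}.

\begin{thm}\label{main2}
For $n\geq2$ and $p>n/2$ there are explicitly computable $\epsilon(n,p)>0$ and $C(n)>0$ with the following property. Let $r,R>0$ and $K\geq0$, and suppose that $\partial M=\emptyset$ and $R^2\kappa_M(p,R)\leq\epsilon(n,p)$. Then every $(r,K)$-admissible domain $\Omega\subset M$ with $\diam\Omega\leq R/2$ satisfies
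\[
h_t^\Omega(x,x)\leq\frac{C(n)\max\{1,R/r,R\sqrt K\}^n}{\Vol(\Omega\cap B(x,\sqrt t))},\qquad x\in\Omega,\ t>0.
\]
\end{thm}

The proof in~\cite{PRR} starts from heat kernel bounds on $M$. It passes through weighted semigroup estimates, Gagliardo--Nirenberg inequalities, volume doubling on $\Omega$, and the main theorem of~\cite{BCS}. We start instead from the local Sobolev inequality of Dai, Wei and Zhang~\cite{DWZ}, which underlies the heat kernel bounds on $M$. After transferring it to $\Omega$, we only need Moser's iteration in a single ball. We do not revisit the gradient and eigenvalue estimates that~\cite{PRR} deduces as a corollary.

\subsection*{Structure of the article}

Section~\ref{sec:ext} bounds the reflection operator under two assumptions on the tubular neighborhood. Section~\ref{sec:tube} verifies them, which proves Theorem~\ref{main1}. Theorem~\ref{main2} is proved in Section~\ref{sec:heat}. The appendix is needed only if $\partial M\neq\emptyset$; it shows that the tubular neighborhood never meets $\partial M$.

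\section{Sobolev extensions by reflection}\label{sec:ext}

Let $\Omega$ satisfy Definition~\ref{def:adm}~\ref{smooth}. Denote by $\nu$ its outward unit normal and by $\delta$ the signed distance to $\partial\Omega$, negative in $\Omega$. For numbers $0<a<r$ we make two assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The map $\psi(s,x):=\exp_x(s\nu)$ is a diffeomorphism from $(-r,r)\times\partial\Omega$ onto $T(\partial\Omega,r)$, and $\delta(\psi(s,x))=s$.
\end{enumerate}
By the Gauss lemma we then have $g=\drm s^2+g_s$ and $\dvol=\drm s\,\dvol_s$ in these coordinates, where $g_s$ is a metric on $\partial\Omega$ with volume element $\dvol_s$.
\begin{enumerate}[label=(A\arabic*),start=2]
\item\label{A2} For $0\leq s\leq a$ we have $g_{-s}\leq\e^2g_s$ and $\dvol_s\leq\e\,\dvol_{-s}$.
\end{enumerate}

Define $\pi\colon\{\delta<r\}\to\overline\Omega$ to be the identity on $\overline\Omega$ and $\pi(\psi(s,x)):=\psi(-s,x)$ for $0<s<r$. With $\phi:=\min\{1,(1-\delta/a)_+\}$, put
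\[
E_\Omega u:=\phi\cdot(u\circ\pi)\quad\text{on }\{\delta<r\},\qquad E_\Omega u:=0\quad\text{elsewhere}.
\]

\begin{prop}\label{prop:reflection}
If \ref{A1} and \ref{A2} hold, then $E_\Omega$ is an extension operator satisfying~\eqref{eq:ext}.
\end{prop}

\begin{proof}
Clearly $E_\Omega$ is linear and $E_\Omega u=u$ on $\Omega$. The even reflection of an $H^1$-function on a Euclidean half-cylinder is $H^1$ on the full cylinder~\cite[Lemma~9.2]{Brezis}. Applied locally in the coordinates $\psi$, this shows that $u\circ\pi$ is locally $H^1$ on $\{\delta<r\}$. Since $\phi$ is Lipschitz and supported in $\{\delta\leq a\}$, we get $E_\Omega u\in H^1_{\mathrm{loc}}(M)$.

On $U:=\{0<\delta<a\}$, assumption \ref{A2} gives
\[
\vert\nabla(u\circ\pi)\vert\leq\e\,\vert\nabla u\vert\circ\pi,
\qquad\text{and}\qquad
\int_Uf\circ\pi\leq\e\int_\Omega f\quad\text{for measurable }f\geq0.
\]
Moreover, $0\leq\phi\leq1$ and $\vert\nabla\phi\vert\leq a^{-1}\mathbf 1_U$ almost everywhere. Hence
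\begin{align*}
\Vert E_\Omega u\Vert_{L^2(M)}&\leq\sqrt{1+\e}\,\Vert u\Vert_{L^2(\Omega)},\\
\Vert\nabla E_\Omega u\Vert_{L^2(M)}&\leq\sqrt{1+\e^3}\,\Vert\nabla u\Vert_{L^2(\Omega)}+\sqrt\e\,a^{-1}\Vert u\Vert_{L^2(\Omega)}.
\end{align*}
As $1+\e<4$ and $1+\e^3<25$, this proves~\eqref{eq:ext}.
\end{proof}

\begin{example}\label{ex:sharp}
Extending the function $1$ gives lower bounds that hold for every extension operator.
\begin{enumerate}[label=(\roman*)]
\item A ball $\Omega\subset\RR^n$, $n\geq3$, of radius $R_0>r$ is $(r,1/R_0,0)$-regular. Its capacity is $n(n-2)R_0^{-2}\Vol(\Omega)$, so $\Vert E_\Omega\Vert\geq\sqrt{n(n-2)}/R_0$.
\item Let $K>0$, and give $\RR\times\mathbb T^{n-1}$ the metric $\drm s^2+\e^{2\sqrt Ks}g_0$, where $g_0$ is flat with unit volume. Then $\Omega=\{s<0\}$ is $(r,K)$-admissible for every $r$. Its volume is $1/\lambda$, where $\lambda=(n-1)\sqrt K$. By Cauchy--Schwarz along the $s$-lines, an $H^1$-extension of $1$ has energy at least $(\int_0^\infty\e^{-\lambda s}\drm s)^{-1}=\lambda$. Thus $\Vert E_\Omega\Vert\geq(n-1)\sqrt K$.
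\end{enumerate}
\end{example}

\section{Geometry between the rolling balls and the proof of Theorem~\ref{main1}}\label{sec:tube}

Let $\Omega$ be $(r,K)$-admissible. If $M$ has a boundary, then $T(\partial\Omega,r)$ does not meet it, by Lemma~\ref{lem:boundary}. Hence shortest paths are geodesics as long as they stay in $T(\partial\Omega,r)$.

We recall a textbook consequence of the first and second variation formulas, which involves no curvature assumption~\cite[Chapter~III]{Sakai}. If a unit speed geodesic $\gamma\colon[0,l]\to M$ starts on a hypersurface $N$ and $\dist(\gamma(l),N)=l$, then $\gamma'(0)\perp N$, and the normal exponential map of $N$ is non-singular at $s\gamma'(0)$ for $0\leq s<l$.

\begin{lem}\label{lem:fermi}
Assumption \ref{A1} holds.
\end{lem}

\begin{proof}
For $x\in\partial\Omega$ we have $\dist(x_\pm,\partial\Omega)=d(x_\pm,x)=r$. A shortest path from $x$ to $x_\pm$ therefore realizes the distance to $\partial\Omega$ at each of its points, and it runs inside $B(x_\pm,r)$ after leaving $x$. By the fact just recalled, it equals $s\mapsto\psi(\pm s,x)$ on $[0,r)$, and $\psi$ is non-singular along it. In particular, $\delta(\psi(s,x))=s$ for $\vert s\vert<r$.

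Every point of $T(\partial\Omega,r)$ has a nearest point on $\partial\Omega$, so $\psi$ is onto. If $\psi(s,x)=\psi(s',y)$, then $s=s'$ by applying $\delta$. Choosing the sign with $\pm s\geq0$, we find $d(y,x_\pm)\leq\vert s\vert+(r-\vert s\vert)=r$. Hence $y\in\overline{B(x_\pm,r)}\cap\partial\Omega=\{x\}$, and $\psi$ is injective.
\end{proof}

Thus $\delta$ is smooth on $T(\partial\Omega,r)$. Let $S:=\Hess\delta$ and $m:=\Tr S$, and let $\vert S\vert$ be the Hilbert--Schmidt norm. Since $S(\partial_s,\cdot)=0$, we have $\vert m\vert\leq\sqrt{n-1}\,\vert S\vert$. Every smooth distance function satisfies the identities
\begin{equation}\label{eq:identities}
\partial_sg_s=2S,\qquad\partial_s\dvol_s=m\,\dvol_s,\qquad\partial_sm+\vert S\vert^2=-\Ric(\partial_s,\partial_s),
\end{equation}
see~\cite[Chapters~2 and~9]{Petersen}. The last one is the traced Riccati equation, that is, Bochner's formula for $\delta$.

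\begin{prop}\label{prop:distortion}
Assumption \ref{A2} holds with $a$ as in~\eqref{eq:a}.
\end{prop}

\begin{proof}
Fix $x\in\partial\Omega$ and regard $m$ and $\vert S\vert$ as functions of $s$ along $\psi(\cdot,x)$. Let
\[
b:=20n^2a=\tfrac12\min\{r,K^{-1/2}\},\qquad\eta(s):=b-\vert s\vert.
\]
Multiply the last identity in~\eqref{eq:identities} by $\eta^2$ and integrate by parts. Since $\eta(\pm b)=0$,
\[
\int_{-b}^b\eta^2\vert S\vert^2\leq\int_{-b}^b2\eta\eta'm+(n-1)K\int_{-b}^b\eta^2.
\]
Now $2\eta\eta'm\leq2\sqrt{n-1}\,\eta\vert S\vert\leq\frac12\eta^2\vert S\vert^2+2(n-1)$. Absorbing the first term and using $Kb^2\leq1/4$, we obtain
\[
\int_{-b}^b\eta^2\vert S\vert^2\leq(n-1)\Bigl(8b+\frac43Kb^3\Bigr)\leq9(n-1)b.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:L1}
\Bigl(\int_{-a}^a\vert S\vert\Bigr)^2\leq9(n-1)b\int_{-a}^a\eta^{-2}=\frac{18(n-1)a}{b-a}=\frac{18(n-1)}{20n^2-1}\leq\frac1n.
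\end{equation}
For $0\neq X\in T_x\partial\Omega$, the first two identities in~\eqref{eq:identities} give
\[
\bigl\vert\partial_s\ln\vert X\vert_{g_s}\bigr\vert\leq\vert S\vert,\qquad
\Bigl\vert\partial_s\ln\frac{\dvol_s}{\dvol_0}\Bigr\vert\leq\sqrt{n-1}\,\vert S\vert.
\]
By~\eqref{eq:L1}, both logarithms vary by at most $1$ on $[-a,a]$, and \ref{A2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{lem:fermi} and Proposition~\ref{prop:distortion}, we may apply Proposition~\ref{prop:reflection}. This gives~\eqref{eq:ext}, and hence $\Vert E_\Omega\Vert\leq5+2/a$.
\end{proof}

\section{Estimating the Neumann heat kernel in a single ball}\label{sec:heat}

The integral curvature condition enters only through the following two results on the ambient manifold.

\begin{thm}[\cite{PW,DWZ}]\label{thm:ambient}
For $n\geq2$ and $p>n/2$ there are explicitly computable $\epsilon=\epsilon(n,p)>0$ and $\theta=\theta(n)\in(0,1)$ such that the following holds for all $x\in M$, provided $\partial M=\emptyset$ and $R^2\kappa_M(p,R)\leq\epsilon$.
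\begin{enumerate}[label=(\alph*)]
\item\label{volume} If $0<s\leq R$, then $v_R(x)\leq2(R/s)^nv_s(x)$.
\item\label{sobolev} If $0<l\leq R$, $\partial B(x,l)\neq\emptyset$ and $0<s\leq\theta l$, then
\[
\Vert f\Vert_{n/(n-1)}\leq10^{2n+4}\,s\,v_s(x)^{-1/n}\Vert\nabla f\Vert_1,\qquad f\in C_{\mathrm c}^\infty(B(x,s)).
\]
\end{enumerate}
\end{thm}

Part~\ref{volume} is the volume comparison of Petersen and Wei, in the form of~\cite[Theorem~2.1]{DWZ}. Part~\ref{sobolev} is~\cite[Corollary~1.5]{DWZ} for the metric $l^{-2}g$, restricted to small radii. The rescaling is permitted because $l^2\kappa_M(p,l)\leq2^{1/p}R^2\kappa_M(p,R)$, see~\cite[Remark~2.2]{DWZ}.

From now on we work under the hypotheses of Theorem~\ref{main2}, with this $\epsilon$. Put
\[
q:=\frac{2n}{n-1},\qquad l:=\min\{r,R\},\qquad s_0:=\min\{a,\theta l/2\}.
\]

\begin{prop}\label{prop:sobolev}
Let $x\in\Omega$, $0<s\leq s_0$ and $A:=10^{2n+6}v_s(x)^{-1/n}$. Then every $w\in H^1(\Omega)$ that vanishes outside $B(x,s)$ satisfies
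\begin{equation}\label{eq:sobolev}
\Vert w\Vert_{L^q(\Omega)}^2\leq A\int_\Omega\bigl(w^2+s^2\vert\nabla w\vert^2\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta:=\min\{1,(3-2d(x,\cdot)/s)_+\}$ and $f:=\zeta E_\Omega w$. Then $f=w$ on $\Omega$, and $f$ has compact support in $B(x,2s)$. From~\eqref{eq:ext} and $s\leq a$ we get
\[
\Vert f\Vert_2\leq2\Vert w\Vert_2,\qquad s\Vert\nabla f\Vert_2\leq6\Vert w\Vert_2+5s\Vert\nabla w\Vert_2.
\]
The center of an exterior rolling ball has distance at least $r$ from $x$, so $\partial B(x,l)\neq\emptyset$. By approximation, Theorem~\ref{thm:ambient}~\ref{sobolev} applies to $f^2$ on $B(x,2s)$. Since $v_{2s}\geq v_s$, it yields
\[
\Vert w\Vert_q^2\leq\Vert f^2\Vert_{n/(n-1)}\leq10^{2n+4}v_s(x)^{-1/n}\cdot4s\Vert f\Vert_2\Vert\nabla f\Vert_2.
\]
Finally, $4s\Vert f\Vert_2\Vert\nabla f\Vert_2\leq68\Vert w\Vert_2^2+20s^2\Vert\nabla w\Vert_2^2$.
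\end{proof}

The next step is Moser's iteration~\cite{Moser}, cf.~\cite[Section~5.2]{SC}. We write it out to show that it uses no further geometric information on $\Omega$.

\begin{prop}\label{prop:moser}
Let $x\in\Omega$ and $s,A>0$. If~\eqref{eq:sobolev} holds for all $w\in H^1(\Omega)$ vanishing outside $B(x,s)$, then
\[
h^\Omega_{s^2}(x,x)\leq4^{(n+1)(n+4)}A^n.
\]
\end{prop}

\begin{proof}
Passing to the metric $s^{-2}g$ replaces $s$ by $1$ and $A$ by $sA$, and it multiplies the left-hand side by $s^n$. So we may assume $s=1$. Since $\overline\Omega$ is compact and smooth, $u(t,y):=h_t^\Omega(x,y)$ is smooth and positive on $[1/2,1]\times\overline\Omega$. On this set let $\tau(t,y):=1-t+d(x,y)$. For $j\geq0$ put
\[
\beta:=1+\frac1n,\qquad\tau_j:=\frac14+2^{-j-2},\qquad I_j:=\iint_{\{\tau<\tau_j\}}u^{2\beta^j}.
\]
Fix $j$. The function $F:=u^{\beta^j}$ satisfies $\partial_tF+\Delta F\leq0$ and $\partial_\nu F=0$. Let
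\[
\zeta:=\min\{1,2^{j+3}(\tau_j-\tau)_+\},\qquad w:=\zeta F.
\]
Then $w$ vanishes at $t=1/2$ and outside $B(x,1)$, and $w=F$ on $\{\tau<\tau_{j+1}\}$. Test the inequality for $F$ with $2\zeta^2F$ and use $\langle\nabla(\zeta^2F),\nabla F\rangle=\vert\nabla w\vert^2-F^2\vert\nabla\zeta\vert^2$. For almost every $t$ this gives
\[
\frac{\drm}{\drm t}\int_\Omega w^2+2\int_\Omega\vert\nabla w\vert^2
\leq2\int_\Omega\bigl(\zeta\partial_t\zeta+\vert\nabla\zeta\vert^2\bigr)F^2
\leq4^{j+4}\int_{\{\tau(t,\cdot)<\tau_j\}}F^2.
\]
Integrating in time and noting that $\iint w^2\leq I_j$, we see that $\sup_t\Vert w\Vert_2^2$ and $\iint(w^2+\vert\nabla w\vert^2)$ are both at most $4^{j+4}I_j$. By H\"older's inequality and~\eqref{eq:sobolev},
\[
I_{j+1}\leq\iint w^{2\beta}\leq\int_{1/2}^1\Vert w\Vert_2^{2/n}\Vert w\Vert_q^2\,\drm t\leq A\bigl(4^{j+4}I_j\bigr)^\beta.
\]
Raise this to the power $\beta^{-j-1}$ and iterate. Since $\sum_{j\geq0}\beta^{-j-1}=n$ and $\sum_{j\geq0}(j+4)\beta^{-j}=(n+1)(n+4)$, we arrive at
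\[
h_1^\Omega(x,x)^2\leq\sup_{\{\tau<1/4\}}u^2\leq\liminf_{j\to\infty}I_j^{\beta^{-j}}\leq4^{(n+1)(n+4)}A^nI_0.
\]
The function $t\mapsto h_t^\Omega(x,x)$ is non-increasing by the eigenfunction expansion. The semigroup property therefore gives $I_0\leq\int_{1/2}^1h_{2t}^\Omega(x,x)\,\drm t\leq h_1^\Omega(x,x)$. It remains to divide by $h_1^\Omega(x,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $C_n:=4^{(n+1)(n+4)}10^{n(2n+6)}$. For $t\leq s_0^2$, Propositions~\ref{prop:sobolev} and~\ref{prop:moser} give
\[
h_t^\Omega(x,x)\leq\frac{C_n}{v_{\sqrt t}(x)}\leq\frac{C_n}{\Vol(\Omega\cap B(x,\sqrt t))}.
\]
For $t\geq s_0^2$ we use monotonicity in $t$, Theorem~\ref{thm:ambient}~\ref{volume} and $\Omega\subset B(x,R)$:
\[
h_t^\Omega(x,x)\leq\frac{C_n}{v_{s_0}(x)}\leq\frac{2C_n(R/s_0)^n}{v_R(x)}\leq\frac{2C_n(R/s_0)^n}{\Vol(\Omega\cap B(x,\sqrt t))}.
\]
Since $R/s_0\leq\max\{40n^2,2/\theta\}\max\{1,R/r,R\sqrt K\}$, the theorem follows.
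\end{proof}

\appendix
\section{Appendix: Ambient manifolds with boundary}

Suppose that $\partial M\neq\emptyset$. By metric completeness, closed bounded sets are compact and shortest paths exist. We use that shortest paths in a Riemannian manifold with smooth boundary are $C^1$ when parametrized by arc length~\cite{AA}.

\begin{lem}\label{lem:boundary}
If $\Omega$ satisfies Definition~\ref{def:adm}~\ref{smooth} and~\ref{rolling}, then $\dist(\partial M,\Omega)\geq r$.
\end{lem}

\begin{proof}
For $x\in\partial\Omega$ let $c_x\colon[0,r]\to M$ be a unit speed shortest path from $x$ to $x_+$. Since $\dist(x_+,\Omega)=r$, we have $\dist(c_x(s),\Omega)=s$. If $x$ belonged to $\partial M$, the two boundaries would be tangent at $x$, with the same inward normal. Then $\dist(y,\Omega)=o(d(x,y))$ as $y\to x$, which fails along $c_x$. Points of $\Omega$ are interior points of the manifold $\overline\Omega$, so they do not belong to $\partial M$ either. Hence $\overline\Omega\cap\partial M=\emptyset$, and $c_x$ follows the outward normal geodesic until it first meets $\partial M$.

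Assume that $\dist(z_0,\Omega)<r$ for some $z_0\in\partial M$. The proper Lipschitz function
\[
G:=\dist(\cdot,\Omega)+\tfrac12d(\cdot,z_0)
\]
attains its minimum over $\partial M$ at a point $z$, and $L:=\dist(z,\Omega)$ satisfies $0<L\leq G(z_0)<r$. Let $c\colon[0,L]\to M$ be a unit speed shortest path from $\overline\Omega$ to $z$, and let $x:=c(0)\in\partial\Omega$. For $0<h\leq L$,
\begin{equation}\label{eq:G}
G(c(L-h))\leq G(z)-h/2.
\end{equation}
So $c$ meets $\partial M$ only at its end point. It is therefore the outward normal geodesic, and it agrees with $c_x$ on $[0,L]$. The $C^1$-curve $c_x$ continues in $M$ beyond time $L$, so it is tangent to $\partial M$ at $z$. Consequently $\dist(c(L-h),\partial M)=o(h)$ as $h\to0$. Together with~\eqref{eq:G}, this gives $\min_{\partial M}G\leq G(z)-h/2+o(h)$, which contradicts the choice of $z$.
\end{proof}

\end{document}
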